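# A short proof of Shkarin's theorem on common hypercyclic vectors for aT + bI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin proved that if the operators $aT+bI$, $(a,b)\in\Lambda\subseteq\mathbb R_+\times\mathbb C$, have a common hypercyclic vector, then $\Lambda$ has measure zero. We give a half-page proof, based on the fact that a rational function of degree $n$ takes each value at most $n$ times. A second elementary argument shows that over the real field $\Lambda$ has Hausdorff dimension at most one. This bound is sharp and answers a question of Shkarin. An appendix gives short proofs of the two existence results of the same paper.

## 1. Introduction

Topological vector spaces are Hausdorff, operators are continuous and linear, and $X^*$ is the continuous dual of $X$. A vector $x$ is *hypercyclic* for an operator $S$ if its orbit $\{S^nx:n\ge0\}$ is dense. When $X\ne\{0\}$ there are no isolated points, so such an orbit visits every nonempty open set infinitely often.

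The main theorem of Shkarin's paper [8] is the following.

**Theorem 1** ([8, Theorem 1.3]). *Let $X$ be a complex topological vector space with $X^*\ne\{0\}$, let $T$ be an operator on $X$, and let $\Lambda\subseteq[0,\infty)\times\mathbb C$. If some vector is hypercyclic for $aT+bI$ for every $(a,b)\in\Lambda$, then $\Lambda$ has three-dimensional Lebesgue measure zero.*

It answered negatively a question of Godefroy and Shapiro on adjoint multipliers and a question of Aron on convolution operators.

**Previous work.** The first obstruction of this kind was Borichev's example $\lambda B\oplus\mu B$, where $B$ is the backward shift (see [1]). It is refined in [3, 4] under lower bounds on how fast orbits with different parameters separate. Theorem 1 has no such hypothesis, and I know of no proof of it other than the original one.

That proof studies the polynomials $p_n(z)=f((T+zI)^nx)$, where $f\in X^*$. It factors $p_n$ and covers the set where $(p_n'/p_n)'$ is large by discs, using an inequality of Macintyre and Fuchs [7]. It also uses Wengenroth's theorem on invariant subspaces [10] and three auxiliary lemmas [8, Lemmas 5.1, 6.1, 6.2].

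**What is new.** Section 2 proves Theorem 1 in full. From Shkarin we keep the polynomials $p_n$, the identity $p_n'=np_{n-1}$, and the concluding use of Fubini and Borel–Cantelli. The new idea is to regard $p_{n+1}/p_n$ as a map of the plane. On the relevant set it expands area by a factor of order $n^2$, yet it covers the unit disc at most $n+1$ times.

This removes the Macintyre–Fuchs inequality, Wengenroth's theorem, the three lemmas and the factorization. It also improves the key volume bound from $4\pi n^{-5/3}$ to $4\pi/(n(n+1))$.

The rest of the paper is not needed for Theorem 1. Shkarin asked whether the family $\{aT+bI:a>0,\ b\in\mathbb R\}$ can have a common hypercyclic vector on a real Fréchet space [8, Question 7.8]. Section 3 shows that it cannot, by proving the following result, which appears to be new.

**Theorem 2.** *Let $X$ be a real topological vector space with $X^*\neq\{0\}$, let $T$ be an operator on $X$, and let $x\in X$. The set of $(a,b)\in\mathbb R^2$ for which $x$ is hypercyclic for $aT+bI$ has Hausdorff dimension at most $1$.*

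The bound is attained, since the operators $aB$, $a>1$, have a common hypercyclic vector in $\ell^2$ [1].

The appendix reproves the other two results announced in the abstract of [8].

## 2. Proof of Theorem 1

We use the change of variables formula in the following form. Suppose that a holomorphic function $r$, with $r'$ nowhere zero, maps an open set $\Omega\subseteq\mathbb C$ into the unit disc and takes each value at most $m$ times. Then
$$
\int_\Omega|r'|^2\,dA\le m\pi. \tag{1}
$$
Indeed, $|r'|^2$ is the Jacobian of $r$. Split $\Omega$ into countably many Borel pieces, each inside a disc on which $r$ is injective, and add the areas of their images.

Let $x$ be the common hypercyclic vector and fix $f\in X^*\setminus\{0\}$. The plane $a=0$ is a null set. For $a>0$ we make a smooth change of parameters and write
$$
aT+bI=S=e^s(T+zI),\qquad (s,z)\in\mathbb R\times\mathbb C .
$$
Put
$$
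p_n(z)=f\big((T+zI)^nx\big),\qquad u_n=f(S^nx)=e^{ns}p_n(z).
$$
By the binomial formula, $p_n$ is a polynomial of degree at most $n$, and $p_n'=np_{n-1}$. For $n\ge1$, let $E_n$ be the open set of all $(s,z)$ such that
$$
1<|u_n|<e,\qquad |u_{n+1}|<e^s,\qquad |u_{n-1}u_{n+1}|<\tfrac12. \tag{2}
$$

**Step 1. If $x$ is hypercyclic for $S$, then $(s,z)\in E_n$ for infinitely many $n$.**

There is $y\in X$ with $f(Sy)=2$ and $f(S^2y)=0$. Otherwise $f\circ S$ would vanish on the kernel of $f\circ S^2$, so $f\circ S=\lambda\, f\circ S^2$ for some scalar $\lambda$. Then $u_n=\lambda u_{n+1}$ for $n\ge1$, so $(|u_n|)_{n\ge1}$ would be monotone. This is impossible because $(u_n)$ is dense in $\mathbb C$.

By continuity, (2) holds whenever $S^{n-1}x$ lies in a suitable neighbourhood of $y$. This happens for infinitely many $n$.

**Step 2. The volume of $E_n$ is at most $4\pi/(n(n+1))$.**

Assume $E_n\neq\emptyset$, and let $\Omega$ be its projection to the $z$-plane. On the open set $\Omega$, the rational function $r=p_{n+1}/p_n$ satisfies, by (2),
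$$
|r|=e^{-s}\left|\frac{u_{n+1}}{u_n}\right|<1,\qquad
|r'|=\left|\,n+1-n\,\frac{u_{n-1}u_{n+1}}{u_n^2}\right|>\frac{n+1}2 .
$$
In particular $r$ is not constant, so it takes each value at most $n+1$ times. By (1),
$$
\frac{(n+1)^2}{4}\operatorname{area}(\Omega)\le (n+1)\pi .
$$
For each $z\in\Omega$, the condition $1<e^{ns}|p_n(z)|<e$ confines $s$ to an interval of length $1/n$. Fubini's theorem now gives the claimed bound.

The volumes of the sets $E_n$ are therefore summable. By the Borel–Cantelli lemma, the points lying in infinitely many $E_n$ form a null set. By Step 1, this set contains every $(s,z)$ for which $x$ is hypercyclic. ∎

## 3. The real case: proof of Theorem 2

Fix $f\in X^*\setminus\{0\}$. We may assume that the parameter set is nonempty. Then $f(T^mx)\ne0$ for some $m$, and after replacing $f$ by $f\circ T^m$ we have $f(x)\ne0$.

The value $a=0$ does not occur, because $|f(b^nx)|$ is monotone. Replacing $T$ by $-T$ handles $a<0$. So it suffices to consider $S=e^s(T+tI)$ with $(s,t)\in\mathbb R^2$. This smooth change of parameters preserves Hausdorff dimension.

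Define $p_n(t)$ and $u_n=e^{ns}p_n(t)$ as before. Now $p_n$ is a real polynomial of degree exactly $n$.

**Step 1. Counting critical points.** Let $W_n$ be the set of real zeros of $p_n'$ at which $|p_n|$ does not have a local maximum. Let $Z_n$ be the number of distinct real zeros of $p_n$.

Between two consecutive zeros of $p_n$ there is a local maximum of $|p_n|$, and it is a zero of $p_n'=np_{n-1}$. Hence $Z_{n-1}\ge Z_n-1+\#W_n$. Since $Z_0=0$, summation gives
$$
\sum_{n=1}^N\#W_n\le N. \tag{3}
$$
This is a form of Fourier's classical count of the critical zeros of successive derivatives.

For $n\ge4$ put
$$
Q_n=\Big\{\big(-\tfrac1n\log p_n(c),\,c\big):\ c\in W_{n-3}\cup\dots\cup W_n,\ \ p_n(c)>0\Big\}.
$$
By (3), $\sum_{n\le N}\#Q_n\le4N$. Summing over dyadic blocks, we get
$$
\sum_n \#Q_n\cdot n^{-d}<\infty\qquad\text{for every } d>1. \tag{4}
$$

**Step 2. If $x$ is hypercyclic for $S$, the vectors $(u_n,u_{n-1},\dots,u_{n-4})$ are dense in $\mathbb R^5$.**

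It suffices to check the standard fact that the functionals $f\circ S^j$ are linearly independent. If they were not, their complex span would be a nonzero finite-dimensional space invariant under $g\mapsto g\circ S$. It would contain a nonzero continuous real-linear map $g:X\to\mathbb C$ with $g\circ S=\lambda g$. The sequence $|g(S^nx)|$ would then be both monotone and dense in $[0,\infty)$, which is impossible.

**Step 3. If these vectors are dense, then $(s,t)$ is within distance $(2+e^{-s})/n$ of $Q_n$ for infinitely many $n$.**

Put $F(v)=e^{ns}p_n(t+e^{-s}v/n)$. Then
$$
F^{(j)}(0)=\frac{n(n-1)\cdots(n-j+1)}{n^j}\,u_{n-j}.
$$
So for infinitely many $n$, the numbers $F(0),F'(0),\dots,F^{(4)}(0)$ are within $1/10$ of $3,1,2,1,1$ respectively. Fix such an $n$.

The four functions $F',\dots,F^{(4)}$ cannot all be positive on $[-1,0]$, since Taylor's formula would then give
$$
F'(-1)\le F'(0)-F''(0)+\tfrac12F'''(0)<0 .
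$$
Let $v$ be the largest point of $[-1,0]$ at which one of them vanishes, say $F^{(j+1)}(v)=0$ with $0\le j\le3$. Then $v<0$, and all four are positive on $(v,0]$. In particular $0\le F'\le F'(0)$ on $[v,0]$, so
$$
1<F(0)-F'(0)\le F(v)\le F(0)<4 .
$$
The function $F^{(j)}$ is nonnegative and strictly increasing on $[v,0]$, so its modulus has no local maximum at $v$. Therefore $c=t+e^{-s}v/n$ belongs to $W_{n-j}$.

Finally, $|t-c|\le e^{-s}/n$, and $1<e^{ns}p_n(c)<4$ gives $|s+\frac1n\log p_n(c)|<2/n$. This proves Step 3.

**Conclusion.** For $M\in\mathbb N$, let $A_M$ be the set of points within distance $M/n$ of $Q_n$ for infinitely many $n$. For every $N$, it is covered by the discs of radius $M/n$ centred at the points of $Q_n$, $n\ge N$. By (4), $A_M$ has zero $d$-dimensional Hausdorff measure for every $d>1$. By Steps 2 and 3, the parameter set lies in $\bigcup_M A_M$. ∎

## Appendix. The two existence theorems

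Both proofs use the usual Baire argument (see [5, 8]). Let $K$ be a compact set of parameters and $V$ an open set of vectors. The vectors whose orbit meets $V$ for every parameter in $K$ form an open set, because the complement is the projection of a closed set along the compact factor $K$. So the task is to prove that such sets are dense. We write $\mathbb T$ for the unit circle.

### A. Multiples of translations

Let $T_aF(z)=F(z+a)$ on the space $H(\mathbb C)$ of entire functions.

**Theorem 3** ([8, Theorem 1.2]). *The functions that are hypercyclic for every $bT_a$, $a,b\in\mathbb C\setminus\{0\}$, form a dense $G_\delta$ set.*

Shkarin first removes two real parameters using the León–Müller and Conejero–Müller–Peris theorems, and then constructs a quantitative covering. Bayart [2] gives a multidimensional generalization. Below, a lattice and an explicit weight replace both theorems and the covering.

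Put
$$
\tau(r)=(\log\log r)\sin(\log\log r),\qquad \lambda_w=e^{-|w|\tau(|w|)}\quad(|w|\ge3).
$$
The function $\tau$ takes every real value at arbitrarily large $r$, and $r\tau'(r)\to0$ as $r\to\infty$.

**Lemma.** *Let $\Gamma=\ell\,\mathbb Z[i]$ with $\ell\ge3$, and let $a,b\in\mathbb C\setminus\{0\}$. There are $n\ge1$ and $w\in\Gamma\setminus\{0\}$ for which $(na-w,\ b^n\lambda_w)$ is arbitrarily close to $(0,1)$.*

*Proof.* Fix $\delta>0$. The integers $n$ with $\operatorname{dist}(na,\Gamma)<\delta$ and $|(b/|b|)^n-1|<\delta$ have bounded gaps. To see this, consider $\gamma=(a,b/|b|)$ in the compact group $(\mathbb C/\Gamma)\times\mathbb T$, written additively and given the maximum metric. By total boundedness there is $L$ such that every $n\gamma$ is within $\delta$ of some $m\gamma$ with $|m|\le L$. Then $(n-m)\gamma$ is within $\delta$ of the identity.

Let $t=\log|b|/|a|$, and choose $r_k\to\infty$ with $\tau(r_k)=t$. Choose integers $n_k$ as above with $n_k|a|=r_k+O(1)$, and points $w_k\in\Gamma$ with $|n_ka-w_k|<\delta$. Then $|w_k|=r_k+O(1)$, so the mean value theorem gives $|w_k|(\tau(|w_k|)-t)\to0$. Hence
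$$
\big|\log(|b|^{n_k}\lambda_{w_k})\big|=\big|t\,(n_k|a|-|w_k|)\big|+o(1)\le|t|\delta+o(1).
$$
Since $\delta$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 3.* Fix a compact set $K\subset(\mathbb C\setminus\{0\})^2$, polynomials $h$ and $g$, and numbers $R,\varepsilon>0$. Write $\|\cdot\|$ for the supremum norm on $|z|\le R$. By Baire's theorem, it suffices to find an entire $F$ with $\|F-h\|<\varepsilon$ such that each $(a,b)\in K$ admits an $n$ with $\|b^nT_{na}F-g\|<\varepsilon$.

Take $\ell=2R+3$. The closed discs $D_w$ of radius $R+1$ centred at the points $w\in\Gamma$ are disjoint. By the lemma, each $(a,b)\in K$ admits $n\geq1$ and $w\ne0$ with
$$
|na-w|<1,\qquad \|b^n\lambda_wT_{na-w}g-g\|<\varepsilon/2 .
$$
These conditions are open in $(a,b)$, so finitely many pairs $(n,w)$ serve all of $K$. Let $M\ge1$ bound $|b|^n$ on $K$ for these $n$.

Runge's theorem gives a polynomial $F$ that is within $\varepsilon/(2M)$ of $h$ on $D_0$, and within $\varepsilon/(2M)$ of $\lambda_wg(\cdot-w)$ on each of these finitely many discs $D_w$. Since $z+na\in D_w$ when $|z|\le R$ and $|na-w|<1$, this $F$ has the required properties. ∎

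### B. Multiples of one operator

**Theorem 4** (cf. [8, Theorems 1.6, 1.7, 4.3]). *Let $T$ be an operator on a separable complex $F$-space $X$, and let $0\le\alpha<\beta\le\infty$. Assume one of the following.*

*(i) For each nonempty open $V\subseteq X$ and each $c_0\in(\alpha,\beta)$ there is $k\ge1$ with this property: for some values $c>c_0$ arbitrarily close to $c_0$, there are $v\in V$ and $\omega\in\mathbb T$ with $T^kv=\omega c^kv$.*

*(ii) $X$ is a Fréchet space, and on a domain $U\subseteq\mathbb C^m$ there are holomorphic maps $\psi:U\to X$ and $\varphi:U\to\mathbb C$ such that $T\psi(\zeta)=\varphi(\zeta)\psi(\zeta)$, the span of $\psi(U)$ is dense, $\alpha=\inf|\varphi|$ and $\beta=\sup|\varphi|$.*

*Then the common hypercyclic vectors of $\{zT:1/\beta<|z|<1/\alpha\}$ form a dense $G_\delta$ set.*

The hypotheses of [8, Theorems 1.6 and 4.3] immediately imply (i), and (ii) is the hypothesis of [8, Theorem 1.7]. The proof below shortens Shkarin's: it keeps his perturbation by a small eigenvector of $T^k$ and dispenses with his general criteria.

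Like him, we use the León–Müller theorem ([6]; see [9] for general spaces). It says that, for an operator $S$ and any $\omega_0\in\mathbb T$, a vector $x$ is hypercyclic for $\omega_0S$ if and only if $\{\omega S^nx:\omega\in\mathbb T,\ n\ge0\}$ is dense.

*Proof.* Assume (i). Fix a nonempty open set $V$ and $t_0\in(1/\beta,1/\alpha)$. It suffices to find a compact neighbourhood $J$ of $t_0$ in this interval for which the open set
$$
G=\{x:\ \text{for every } t\in J \text{ there is } n \text{ with } (tT)^nx\in\mathbb T\cdot V\}
$$
is dense. Indeed, for each $V$ in a countable base, countably many such $J$ cover the interval. The theorems of Baire and León–Müller then finish the proof.

Choose $\eta>1$ and a nonempty open set $V'$ with $[1,\eta]\cdot V'\subseteq V$. By (i) with $c_0=1/t_0$, there are $k$, $c$, $\omega$ and $v\in V'$ with $T^kv=\omega c^kv$ and $1<(t_0c)^k<\eta$. Choose $J$ so that $1<(tc)^k<\eta$ for all $t\in J$.

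Applying (i) with $\alpha<c_0<1/\max J$ shows that the vectors $u$ with $(tT)^nu\to0$ uniformly on $J$ are dense. Fix such a $u$. For $0<\varepsilon<1$ and $t\in J$, let $j$ be the least integer with $\varepsilon(tc)^{kj}\ge1$. Then
$$
\omega^{-j}(tT)^{kj}(u+\varepsilon v)=\omega^{-j}(tT)^{kj}u+\varepsilon(tc)^{kj}v .
$$
The second term lies in the compact subset $[1,\eta]\cdot v$ of $V$. The first tends to $0$ uniformly on $J$ as $\varepsilon\to0$, because $j\ge\log(1/\varepsilon)/\log\eta$. So $u+\varepsilon v\in G$ for all small $\varepsilon$, and $G$ is dense.

It remains to show that (ii) implies (i). Let $A$ be the set of $\zeta\in U$ for which $\varphi(\zeta)/c_0$ is a root of unity. Since $\varphi$ is an open map, $A$ is dense in the level set $\{|\varphi|=c_0\}$.

The set where a nonzero holomorphic function on $U$ does not vanish is open, dense and connected. It therefore meets this level set, and hence meets $A$. By the Hahn–Banach theorem, $\psi(A)$ has dense span.

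Thus $V$ contains a finite sum $\sum\mu_i\psi(\zeta_i)$ with $\varphi(\zeta_i)^k=c_0^k$ for a common $k$. For $c$ near $c_0$, openness of $\varphi$ gives points $\zeta_i'$ near $\zeta_i$ with $\varphi(\zeta_i')=(c/c_0)\varphi(\zeta_i)$. The vector $v=\sum\mu_i\psi(\zeta_i')$ then lies in $V$ and satisfies $T^kv=c^kv$. ∎
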